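\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,fullpage}
\usepackage[colorlinks]{hyperref}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathrm R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bfseries A Sphere Theorem in Linear Potential Theory\\ with a Dimension-Free Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

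\begin{abstract}
\noindent Let $u$ be the capacitary potential of a smooth bounded open set $\Omega\subset\R^n$, $n\geq3$. We prove that
\[
[\Ca(\Omega)]^{\frac{n-1-p}{n-2}}\leq\frac1{|S^{n-1}|}\int_{\de\Omega}\Big|\frac{Du}{n-2}\Big|^p d\sigma
\qquad\text{for every }p\geq\frac{3n-5}{2n-3},
\]
with equality only for balls. In particular, $p=3/2$ is admissible in all dimensions. The limit case $p=\infty$ is a theorem of Borghini, Mascellani and Mazzieri, and the monotonicity formulas of Agostiniani and Mazzieri cover $p\geq2-1/(n-1)$. The inequality is false for $1<p<p_0$, where $p_0>1$ does not depend on $n$.
\end{abstract}

\noindent\textsc{MSC (2020):} 31B15, 35N25, 53C21, 53C27, 49Q05.

\noindent\underline{Keywords}: capacity, electrostatic potential, weighted minimal hypersurfaces, Dirac operator.

\section{Introduction and statement of the main result}

The potential generated by a conductor $\Omega$ held at unit voltage solves
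\begin{equation}\label{eq:system}
\begin{cases}
\Delta u=0&\text{in }\R^n\setminus\overline\Omega,\\
u=1&\text{on }\de\Omega,\\
u(x)\to0&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
We ask how weak the field $|Du|$ can be on the surface of a conductor of given capacity. Our setting is the following.

\begin{defi}
We call $(\Omega,u)$ a \emph{regular solution} to~\eqref{eq:system} if $\Omega\subset\R^n$, $n\geq3$, is a nonempty bounded open set with smooth boundary, $\R^n\setminus\overline\Omega$ is connected, and $u\in C^\infty(\R^n\setminus\Omega)$ solves~\eqref{eq:system}. The set $\Omega$ may be disconnected.
\end{defi}

By Hopf's lemma $|Du|>0$ on $\de\Omega$. The capacity of $\Omega$ and its charge distribution, a probability measure on $\de\Omega$, are
\[
\Ca(\Omega)=\frac1{(n-2)|S^{n-1}|}\int_{\de\Omega}|Du|\,d\sigma,\qquad
d\mu=\frac{|Du|\,d\sigma}{(n-2)|S^{n-1}|\Ca(\Omega)}.
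\]
The main theorem of Borghini, Mascellani and Mazzieri~\cite[Theorem~1.2]{BMM} states that
\begin{equation}\label{eq:BMM}
[\Ca(\Omega)]^{-\frac1{n-2}}\leq\max_{\de\Omega}\Big|\frac{Du}{n-2}\Big|,
\end{equation}
with equality only for balls. For $n=3$ it goes back to Payne and Philippin, see~\cite[Remark~1.3]{BMM}. The maximum may be replaced by a mean value: Agostiniani and Mazzieri~\cite{AM} proved that
\begin{equation}\label{eq:mean}
[\Ca(\Omega)]^{-\frac1{n-2}}\leq\bigg(\int_{\de\Omega}\Big|\frac{Du}{n-2}\Big|^{p-1}d\mu\bigg)^{\frac1{p-1}}
\end{equation}
for $p\geq2-1/(n-1)$. By Jensen's inequality, \eqref{eq:mean} becomes stronger as $p>1$ decreases. Their threshold comes from the refined Kato inequality for harmonic functions. It appears again in the Riemannian extension~\cite{AFM}, and it tends to $2$ as $n\to\infty$. Our main result lowers it to
\[
p_n=\frac{3n-5}{2n-3}=\frac32-\frac1{4n-6}.
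\]

\begin{theo}\label{theo:main}
Let $(\Omega,u)$ be a regular solution to~\eqref{eq:system} and let $p_n\leq p<\infty$. Then~\eqref{eq:mean} holds, that is,
\begin{equation}\label{eq:main}
[\Ca(\Omega)]^{\frac{n-1-p}{n-2}}\leq\frac1{|S^{n-1}|}\int_{\de\Omega}\Big|\frac{Du}{n-2}\Big|^pd\sigma .
\end{equation}
Equality holds if and only if $\Omega$ is a ball.
\end{theo}

\begin{rem}
The closest earlier work below the threshold of~\cite{AM} comes from general relativity. For $p=2-2/n$, inequality~\eqref{eq:main} is Bray's inequality for zero area singularities~\cite{Bray}, applied to $(1-u)^{4/(n-2)}g_{\R^n}$. Bray and Jauregui~\cite{BJ} derived that inequality from the Penrose inequality and their conformal conjecture. Robbins~\cite{Rob} proved it for one singularity in dimension three, and Jauregui~\cite{Jau} obtained a conformally flat version with a non-sharp constant. We have $p_n=2-2/n$ for $n=3$, and $p_n<2-2/n$ for all $n\geq4$.

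Exponents $1<p<2-2/n$ cannot be reached from scalar curvature and mass alone. Indeed, let $\phi>0$ be harmonic outside the unit ball, with limit $1$ at infinity and nonconstant boundary values of mean $1$. The metric $\phi^{4/(n-2)}g_{\R^n}$ is scalar flat, with zero mass and unit capacity. The right hand side of~\eqref{eq:main} for this metric is the mean of $\phi^{(2n-2-np)/(n-2)}$ on the unit sphere, which is less than $1$ by concavity.
\end{rem}

It is natural to hope that~\eqref{eq:main} holds for every $p>1$. This is not so, as we show in Appendix~\ref{app} by adapting a perturbation due to Wolff~\cite{Wol}.

\begin{pro}\label{pro:fail}
There is an absolute constant $p_0>1$ such that, for every $n\geq3$ and $1<p<p_0$, inequality~\eqref{eq:main} fails for some smooth starshaped domain of $\R^n$.
\end{pro}

Thus the best threshold lies in $[p_0,3/2)$ in every dimension. We do not determine its exact value.

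\subsection{Analytic consequences -- A Sphere Theorem}

The choice $p=3/2$ gives two tests for spherical symmetry, in terms of capacity and of volume. Here $B^n$ is the unit ball.

\begin{cor}[Sphere Theorem]
Let $(\Omega,u)$ be a regular solution to~\eqref{eq:system}. Suppose that
\[
\int_{\de\Omega}\Big|\frac{Du}{n-2}\Big|^{\frac12}d\mu\leq[\Ca(\Omega)]^{-\frac1{2(n-2)}}
\quad\text{or}\quad
\frac1{|S^{n-1}|}\int_{\de\Omega}\Big|\frac{Du}{n-2}\Big|^{\frac32}d\sigma\leq\Big(\frac{|\Omega|}{|B^n|}\Big)^{\frac{2n-5}{2n}}.
\]
Then $\de\Omega$ is a sphere.
\end{cor}
\begin{proof}
Either condition forces equality in Theorem~\ref{theo:main}. For the second one we use the Poincar\'e--Faber--Szeg\H o inequality $(|\Omega|/|B^n|)^{(n-2)/n}\leq\Ca(\Omega)$, see~\cite[Appendix~A]{BMM}.
\end{proof}

\subsection{Geometric consequences -- Growth of the capacitary radius}

When a conductor expands, its capacitary radius $\rho=[\Ca(\Omega)]^{1/(n-2)}$ grows at least at the harmonic mean of the normal speed.

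\begin{cor}
Let $(\Omega,u)$ be a regular solution to~\eqref{eq:system}, and let $\de\Omega$ move smoothly with outward normal speed $V>0$. Then, at the initial time,
\[
\frac{d\rho}{dt}\geq\Big(\int_{\de\Omega}\frac{d\mu}V\Big)^{-1},
\]
with equality if and only if $\Omega$ is a ball and $V$ is constant.
\end{cor}
\begin{proof}
Hadamard's formula reads $d\rho/dt=\rho\int V\,|Du|/(n-2)\,d\mu$. Apply the Cauchy--Schwarz inequality and then~\eqref{eq:mean} with $p=3/2$.
\end{proof}

\section{Geometric methods and strategy of the proof}

By scaling we assume from now on that $\Ca(\Omega)=1$. We set
\[
k=\frac{n-1}{n-2},\qquad q_n=2+k=3+\frac1{n-2},
\]
so that $q_n$ is the conjugate exponent of $p_n$. Euclidean volume and surface measures are often omitted from the integrals.

\subsection{A deformation of the cylindrical ansatz}

By H\"older's inequality, it suffices to find $v\geq0$ on $\de\Omega$ with $\int v\,d\mu=1$ and $\int_{\de\Omega}v^{q_n}\leq|S^{n-1}|$. We always identify such a function with its harmonic extension to $\R^n\setminus\overline\Omega$ vanishing at infinity. Green's identity gives
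\begin{equation}\label{eq:asym}
v=\Big(\int_{\de\Omega}v\,d\mu\Big)|x|^{2-n}+O(|x|^{1-n}),
\end{equation}
and this expansion may be differentiated. We measure the area of hypersurfaces with the weight
\[
(1-u+v)^2\,v^k .
\]
For $v=u$ this is the area in the metric $u^{2/(n-2)}g_{\R^n}$, the cylindrical ansatz of~\cite{AM}. In general, the weighted area of $\de\Omega$ is $\int_{\de\Omega}v^{q_n}$, and that of a large sphere tends to $|S^{n-1}|$. So we want to choose $v$ in such a way that $\de\Omega$ has no more weighted area than the hypersurfaces which enclose it.

The idea of combining H\"older's inequality with a harmonic factor that makes the boundary outer minimizing is taken from~\cite{BJ}. Here the weight is different, and no Penrose inequality is needed.

\subsection{Outline of the proof}

For sets of finite perimeter we refer to~\cite{Mag}, and we write $P_W(E)=\int_{\de^*E}W$. A minimizer $E$ is always represented by the open set of those $x$ such that $|B_r(x)\setminus E|=0$ for some $r>0$. The first step, carried out in Sections~\ref{sec:stab} and~\ref{sec:spin}, rules out minimizers which are detached from the obstacle.

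\begin{theo}\label{theo:free}
Let $3<q<q_n$ and $a=q-k\in(0,2)$. Let $\phi_1,\phi_2$ be smooth positive functions on $\R^n\setminus\overline\Omega$ with
\[
\Delta\phi_1<0,\qquad\Delta\phi_2<0,\qquad\lim_{r\to\infty}\int_{\{|x|=r\}}\de_r\log\phi_1\in(0,\infty),
\]
and let $W=\phi_1^a\phi_2^k$. Then no bounded set $E\supset\overline\Omega$ minimizes $P_W$ with respect to perturbations compactly supported in $\R^n\setminus\overline\Omega$.
\end{theo}

The proof starts from the stability inequality, in the manner of Schoen and Yau~\cite{SY}. Their rearrangement turns half of the squared norm of the second fundamental form into intrinsic scalar curvature. In flat space one can convert all of it, and this is the source of the gain in the exponent. Hijazi's argument~\cite{Hij}, in the form given in~\cite{CGH}, then yields a spectral gap for the Dirac operator of $\de E$. The gap contradicts the sign of the flux at infinity, by a variant of Herzlich's version~\cite{Her} of Witten's argument~\cite{Wit}. For $n\geq8$ we must also deal with the singular set of $\de E$.

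In Section~\ref{sec:fixed} we use Theorem~\ref{theo:free} and a fixed point argument to construct the weight.

\begin{theo}\label{theo:weight}
There is a nonnegative $v\in L^\infty(\de\Omega)$ with $\int v\,d\mu=1$ such that
\begin{equation}\label{eq:outer}
\int_{\de\Omega}v^{q_n}\leq\int_{\de F}(1-u+v)^2v^k
\end{equation}
for every smooth bounded open set $F\supset\overline\Omega$.
\end{theo}

Theorem~\ref{theo:main}, with its equality case, follows in Section~\ref{sec:rigid} by testing~\eqref{eq:outer} with large perturbed balls.

\section{The stability inequality}\label{sec:stab}

In this section and the next we assume, for a contradiction, that $E$ is a minimizer as in Theorem~\ref{theo:free}. Then $\de E$ is a locally area minimizing boundary for the smooth metric $W^{2/(n-1)}g_{\R^n}$. By the classical regularity theory~\cite[Chapter~7]{Sim}, it is the disjoint union of a smooth hypersurface $\Sigma$ and a compact set $Z$ of Hausdorff dimension at most $n-8$, empty if $n\leq7$. Moreover, $|\Sigma\cap B_r(x)|\leq Cr^{n-1}$.

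Let $M=\R^n\setminus\overline E$, and let $\nu$ be the unit normal to $\Sigma$ pointing into $M$. We denote by $h$ the second fundamental form of $\Sigma$, by $H=\Div_\Sigma\nu$ its mean curvature, and by $\Sc=H^2-|h|^2$ its scalar curvature. The symbol $D$ is the Euclidean derivative, and $\nabla$ is the covariant derivative on $\Sigma$.

Cover $Z$ by finitely many balls whose radii $r_i$ have $\sum r_i^{n-7}$ arbitrarily small, and take the minimum of the usual cutoff functions. This gives Lipschitz functions $0\leq\chi_j\leq1$, vanishing near $Z$ and equal to $1$ outside the $1/j$-neighborhood of $Z$, with
\begin{equation}\label{eq:cut}
\int_\Sigma|\nabla\chi_j|^6+\int_M|D\chi_j|^6\longrightarrow0 .
\end{equation}
If $Z$ is empty we take $\chi_j=1$. Truncating and multiplying by $\chi_j$, one sees that $C_c^\infty(\Sigma)$ is dense in $H^1(\Sigma)$.

\begin{lem}\label{le:stab}
Let $\gamma=4-q$, so that $\frac{n-3}{n-2}<\gamma<1$. There are constants $c,C>0$ and a smooth function $\lambda$ on $\Sigma$, bounded between two positive constants, such that
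\begin{equation}\label{eq:lambda}
\frac H2+\frac a2\,\de_\nu\log\phi_1\leq\lambda
\end{equation}
and, for all $\zeta\in H^1(\Sigma)$,
\begin{gather}
\int_\Sigma|h|^2\zeta^2\leq2\int_\Sigma|\nabla\zeta|^2+C\int_\Sigma\zeta^2,\label{eq:crude}\\
\int_\Sigma|\nabla\zeta|^2+Q\zeta^2\geq c\int_\Sigma\zeta^2,\qquad\text{where }Q=\gamma\Big(\frac{\Sc}4-\frac{\lambda^2}k\Big).\label{eq:stab}
\end{gather}
Moreover, $H$ is bounded.
\end{lem}

\begin{proof}
Let $G=\log W$. The first variation gives $H=-\de_\nu G$, which is bounded. The second variation gives
\[
\int_\Sigma e^G\Big[|\nabla\eta|^2+\big(D^2G(\nu,\nu)-|h|^2\big)\eta^2\Big]\geq0,\qquad\eta\in C_c^\infty(\Sigma).
\]
We have $D^2G(\nu,\nu)=\Delta G-\Delta_\Sigma G+H^2$. Setting $\eta=e^{-G/2}\zeta$ and integrating by parts, we find
\begin{equation}\label{eq:second}
\int_\Sigma\big|\nabla\zeta+\tfrac12\zeta\nabla G\big|^2+(\Sc+\Delta G)\zeta^2\geq0 .
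\end{equation}
This implies~\eqref{eq:crude}, first for compactly supported $\zeta$ and then by density.

Since $\de E$ is compact, there is $c_0>0$ with $-a\Delta\phi_1/\phi_1-k\Delta\phi_2/\phi_2\geq2c_0$ on $\de E$. Put $y=\de_\nu\log\phi_2$. Applying the Cauchy--Schwarz inequality to the tangential components, and using $a+k=q$, we get
\[
-\Delta G\geq a|D\log\phi_1|^2+k|D\log\phi_2|^2+2c_0\geq\frac{|\nabla G|^2}q+ky^2+2c_0 .
\]
For any two vectors one has $|X+Y/2|^2-|Y|^2/q\leq\frac4{4-q}|X|^2$. Hence~\eqref{eq:second} yields
\[
\int_\Sigma\frac4\gamma|\nabla\zeta|^2+\Sc\,\zeta^2\geq\int_\Sigma(ky^2+2c_0)\zeta^2 .
\]
This is~\eqref{eq:stab} with $\lambda=\frac12(k^2y^2+kc_0)^{1/2}$ and $c=\gamma c_0/4$. It extends to $H^1(\Sigma)$ by~\eqref{eq:crude}. Finally, the left hand side of~\eqref{eq:lambda} equals $-ky/2$.
\end{proof}

The next estimate will be combined with~\eqref{eq:cut} to remove the singular set.

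\begin{lem}\label{le:cacc}
Let $N$ be either $\Sigma$ or the manifold with boundary $M\cup\Sigma$; in this lemma $\nabla$ and $\Delta$ refer to $N$. Let $\xi$ be a smooth section of a Hermitian bundle with metric connection over $N$, such that
\[
\tfrac12\Delta|\xi|^2=|\nabla\xi|^2+V|\xi|^2
\]
with $V$ continuous. In the second case assume also $\de_\nu|\xi|^2\geq0$ on $\Sigma$. Then $\zeta=|\xi|^{2/3}$ satisfies, for every compactly supported Lipschitz function $\chi$ on $N$,
\[
\int_N\tfrac12|\nabla(\chi\zeta)|^2+V\chi^2\zeta^2\leq\tfrac92\int_N|\nabla\chi|^2\zeta^2\leq\tfrac92\,\|\nabla\chi\|_{L^6}^2\|\xi\|_{L^2}^{4/3}.
\]
\end{lem}

\begin{proof}
For $\delta>0$ let $f=(|\xi|^2+\delta)^{1/2}$, so that $f\Delta f\geq V|\xi|^2$. Multiply by $\chi^2f^{-2/3}$ and integrate by parts. The boundary term, if present, has the favorable sign. With $X=\chi\nabla f^{2/3}$ and $Y=f^{2/3}\nabla\chi$ we obtain
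\[
\int_NV\chi^2|\xi|^2f^{-2/3}\leq\int_N-\tfrac34|X|^2-3\la X,Y\ra\leq\int_N-\tfrac12|X+Y|^2+\tfrac92|Y|^2 .
\]
Now let $\delta\to0$ and use H\"older's inequality.
\end{proof}

\section{Nonexistence of free minimizers via the Dirac operator}\label{sec:spin}

\noindent\textbf{Notation and integral identities.}
Fix Hermitian $d\times d$ matrices $\Gamma_1,\dots,\Gamma_n$ with $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2\delta_{ij}$. A spinor is a function with values in $\mathbb C^d$. We write $X\cdot\psi=\sum X^i\Gamma_i\psi$ and $\D=\sum\Gamma_i\de_i$, so that $\D^2=\Delta$. On $\Sigma$, with a local orthonormal frame $e_i$, set
\[
\mathsf c(X)\psi=X\cdot\nu\cdot\psi,\qquad\nabla_X=D_X-\tfrac12\mathsf c(D_X\nu),\qquad A=\sum_i\mathsf c(e_i)\nabla_{e_i}.
\]
These are the Clifford multiplication, the spin connection and the Dirac operator induced on $\Sigma$, see~\cite{HMZ}. The maps $\mathsf c(X)$ are skew-Hermitian with square $-|X|^2$, the operator $A$ is symmetric on $C_c^\infty(\Sigma;\mathbb C^d)$, and
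\begin{equation}\label{eq:A}
A^2=\nabla^*\nabla+\frac{\Sc}4,\qquad A(\nu\cdot\psi)=-\nu\cdot A\psi,\qquad\nu\cdot\D\psi=\de_\nu\psi-A\psi+\frac H2\psi .
\end{equation}
Let $\psi^\pm=\frac12(\psi\pm\nu\cdot\psi)$, and let $L^2_+\oplus L^2_-$ be the corresponding orthogonal splitting of $L^2(\Sigma;\mathbb C^d)$. The operator $A$ exchanges the two summands.

Suppose that $\psi,\xi$ are smooth on $M\cup\Sigma$, that $\psi$ vanishes near $Z$, and that $\psi$ is constant near infinity. The divergence theorem gives
\begin{gather}
\int_M|\D\psi|^2=\int_M|D\psi|^2+\int_\Sigma2\re\la A\psi^+,\psi^-\ra-\frac H2|\psi|^2,\label{eq:reilly}\\
\int_M\la\D\psi,\xi\ra+\la\psi,\D\xi\ra=\int_\Sigma\la\psi^-,\xi^-\ra-\la\psi^+,\xi^+\ra,\label{eq:green}
\end{gather}
where in~\eqref{eq:green} the constant value of $\psi$ must be zero. For~\eqref{eq:reilly} one uses the vector field with components $\la\de_i\psi-\Gamma_i\D\psi,\psi\ra$, together with~\eqref{eq:A}.

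\medskip
\noindent\textbf{The spectral gap on $\Sigma$.}

\begin{lem}\label{le:gap}
The closure of $A$, still denoted by $A$, is self-adjoint and has compact resolvent. For every nonzero $\varphi\in\dom A$,
\begin{equation}\label{eq:gap}
\int_\Sigma\lambda^{-1}|A\varphi|^2>\int_\Sigma\lambda|\varphi|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\xi\in L^2$ solve $A\xi=\pm it\xi$ in the sense of distributions on $\Sigma$, with $t>0$. Then $\xi$ is smooth, and Lemma~\ref{le:cacc} applies with $V=t^2+\Sc/4$. Using $\Sc\geq-|h|^2$, \eqref{eq:crude} and~\eqref{eq:cut}, we get
\[
\Big(t^2-\frac C4\Big)\int_\Sigma\chi_j^2|\xi|^{4/3}\leq\tfrac92\|\nabla\chi_j\|_{L^6}^2\|\xi\|_{L^2}^{4/3}\longrightarrow0 .
\]
So $\xi=0$ if $t$ is large, and $A$ is essentially self-adjoint.

By~\eqref{eq:A}, and by~\eqref{eq:crude} applied to $|\psi|$, we have $\|A\psi\|^2_{L^2}\geq\frac12\|\nabla\psi\|^2_{L^2}-\frac C4\|\psi\|^2_{L^2}$ on $\dom A$. Rellich's theorem gives compactness of bounded subsets of $\dom A$ in $L^2_{\rm loc}(\Sigma)$. If $Z\neq\emptyset$, the Michael--Simon inequality~\cite{MS} and the boundedness of $H$ give $\|\psi\|_{L^{2(n-1)/(n-3)}}\leq C\,\||\psi|\|_{H^1}$, which prevents concentration near $Z$. Hence $\dom A$ embeds compactly in $L^2$.

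The operator $\lambda^{-1}A$, with the same domain, is therefore self-adjoint with discrete spectrum in $L^2(\lambda\,d\sigma)$. It remains to exclude eigenvalues $s\in[-1,1]$. Suppose that $\psi\in\dom A$ and $A\psi=s\lambda\psi$, so that $\psi$ is smooth on $\Sigma$. Set
\[
T_i=\nabla_{e_i}\psi+\frac{s\lambda}{n-1}\mathsf c(e_i)\psi .
\]
Then
\[
\sum_i\mathsf c(e_i)T_i=0,\qquad|\nabla\psi|^2=|T|^2+\frac{s^2\lambda^2}{n-1}|\psi|^2,\qquad\re\la T_i,\psi\ra=\tfrac12\nabla_{e_i}|\psi|^2 .
\]
At a point where $\psi\neq0$, choose $e_1$ parallel to $\nabla|\psi|$. The first identity gives $|T_1|^2\leq(n-2)\sum_{i>1}|T_i|^2$, whence $|T|^2\geq k|\nabla|\psi||^2$. Also, $\re\la A^2\psi,\psi\ra=s^2\lambda^2|\psi|^2$, because $\mathsf c(\nabla\lambda)$ is skew-Hermitian. Now~\eqref{eq:A} implies
\[
|\psi|\,\Delta_\Sigma|\psi|\geq\frac{|\nabla|\psi||^2}{n-2}+\Big(\frac{\Sc}4-\frac{s^2\lambda^2}k\Big)|\psi|^2 .
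\]
Since $\gamma>\frac{n-3}{n-2}$, the function $\zeta=|\psi|^\gamma$ satisfies $\Delta_\Sigma\zeta\geq Q\zeta$ on $\{\zeta>0\}$.

For $\delta>0$, the function $\zeta_\delta=(\zeta-\delta)_+$ belongs to $H^1(\Sigma)$, as $\gamma<1$. Moreover $|Q|(1+|\psi|^2)$ is integrable, by~\eqref{eq:crude}. Test the differential inequality with $\chi_j\min\{\zeta_\delta,L\}$, and let first $j$ and then $L$ tend to infinity. We get $\int_\Sigma|\nabla\zeta_\delta|^2+Q\zeta\zeta_\delta\leq0$. Since $\zeta\zeta_\delta=\zeta_\delta^2+\delta\zeta_\delta$, inequality~\eqref{eq:stab} gives
\[
c\int_\Sigma\zeta_\delta^2\leq\delta\int_\Sigma|Q|\,\zeta .
\]
Letting $\delta\to0$, we conclude that $\psi=0$.
\end{proof}

\noindent\textbf{The exterior problem.}
Let $\mathcal T$ be the space of smooth compactly supported spinors on $M\cup\Sigma$ with $\psi^+=0$ on $\Sigma$. Let $\mathcal X$ be its completion for the norm
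\[
\|\psi\|_{\mathcal X}^2=\int_M|D\psi|^2+\int_\Sigma|\psi|^2 .
\]
Integrating the divergence of $|\psi|^2x/(1+|x|^2)$ gives the Hardy inequality
\begin{equation}\label{eq:hardy}
\int_M\frac{|\psi|^2}{1+|x|^2}\leq C\|\psi\|^2_{\mathcal X}.
\end{equation}

\begin{lem}\label{le:solve}
For every $g\in L^2(M;\mathbb C^d)$ with bounded support there is $\psi\in\mathcal X$ with $\D\psi=g$.
\end{lem}

\begin{proof}
For $\psi\in\mathcal T$, formulas~\eqref{eq:green} and~\eqref{eq:reilly} become
\begin{equation}\label{eq:bag}
2\re\int_M\la\D\psi,\psi\ra=\int_\Sigma|\psi|^2,\qquad\int_M|D\psi|^2=\int_M|\D\psi|^2+\int_\Sigma\frac H2|\psi|^2 .
\end{equation}
So the closure $\D_0$ of $\D|_{\mathcal T}$ in $L^2(M)$ is accretive, its domain is contained in $\mathcal X$, and~\eqref{eq:bag} holds on that domain. In particular $\D_0+t$ has closed range for $t>0$.

Let $\xi\in L^2(M)$ be orthogonal to this range. By~\eqref{eq:green}, it is a weak solution of $\D\xi=t\xi$ with $\xi^-=0$ on $\Sigma$. This local boundary condition is elliptic, because the symbol of $A$ exchanges the eigenspaces of $\nu\cdot$, and weak $L^2$ solutions are therefore smooth up to the boundary~\cite[Section~7]{BB}. That result is local, so $\xi$ is smooth on $M\cup\Sigma$. We have $\Delta\xi=t^2\xi$, which makes $\xi$ decay exponentially at infinity. By~\eqref{eq:A},
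\[
\de_\nu|\xi|^2=(2t-H)|\xi|^2\qquad\text{on }\Sigma .
\]
If $2t\geq\sup H$, we apply Lemma~\ref{le:cacc} with $V=t^2$ and $\chi=\chi_j$; the decay of $\xi$ allows us to omit a cutoff at infinity. By~\eqref{eq:cut} we get $\xi=0$. Thus $\D_0+t$ is onto for large $t$ and hence, by accretivity, for all $t>0$.

Let $(\D_0+t)\psi_t=g$. The first identity in~\eqref{eq:bag}, together with~\eqref{eq:hardy}, gives
\[
\|\D\psi_t\|_{L^2}\leq\|g\|_{L^2},\qquad\int_\Sigma|\psi_t|^2\leq2\re\int_M\la g,\psi_t\ra\leq C\|\psi_t\|_{\mathcal X}.
\]
The second identity then gives $\|\psi_t\|_{\mathcal X}^2\leq C+C\|\psi_t\|_{\mathcal X}$, with $C$ independent of $t$. Any weak limit of $\psi_t$ in $\mathcal X$ as $t\to0$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:free}]
The function $\phi=\phi_1^{a/2}$ is superharmonic, since $0<a<2$. By hypothesis,
\[
\kappa=\lim_{r\to\infty}\int_{\{|x|=r\}}\de_r\log\phi>0 .
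\]
Let $\psi$ be a smooth spinor on $M\cup\Sigma$ which vanishes near $Z$ and equals $\psi_0\in\mathbb C^d$ near infinity. Integrating the pointwise inequality $|D\psi|^2\geq\la D\phi,D(|\psi|^2/\phi)\ra$ by parts, we find
\[
\int_M|D\psi|^2\geq\kappa|\psi_0|^2-\int_\Sigma(\de_\nu\log\phi)\,|\psi|^2 .
\]
With~\eqref{eq:reilly} and~\eqref{eq:lambda}, this gives
\begin{equation}\label{eq:witten}
\int_M|\D\psi|^2\geq\kappa|\psi_0|^2+\int_\Sigma2\re\la A\psi^+,\psi^-\ra-\lambda|\psi|^2 .
\end{equation}

Now let $\psi_0\in\mathbb C^d$ and $\varphi\in C_c^\infty(\Sigma;\mathbb C^d)\cap L^2_+$. Choose a smooth spinor $\tilde\psi$ which vanishes near $Z$, equals $\varphi$ on $\Sigma$, and equals $\psi_0$ near infinity. By Lemma~\ref{le:solve} there is $\psi\in\tilde\psi+\mathcal X$ with $\D\psi=0$. It has $\psi^+=\varphi$, and it satisfies~\eqref{eq:witten} by the density of $\mathcal T$ in $\mathcal X$.

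Suppose for a moment that $\psi_0=0$. Then $\psi$ is harmonic and, by~\eqref{eq:hardy}, its expansion at infinity contains only decaying terms. The equation $\D\psi=0$ forces the coefficient of $|x|^{2-n}$ to vanish, so $\psi=O(|x|^{1-n})$. Formula~\eqref{eq:green}, used with a cutoff at infinity, then gives $\int_\Sigma|\psi^-|^2=\int_\Sigma|\varphi|^2$.

It follows that, for every $\psi_0$, the trace $\psi^-$ is uniquely determined by $(\varphi,\psi_0)$. It also follows that the map $(\varphi,\psi_0)\mapsto\psi^-$ extends to a bounded linear operator $U:L^2_+\times\mathbb C^d\to L^2_-$. Approximating in the graph norm of $A$, we deduce from~\eqref{eq:witten} that
\begin{equation}\label{eq:key}
0\geq\kappa|\psi_0|^2+\int_\Sigma2\re\la A\varphi,U(\varphi,\psi_0)\ra-\lambda|\varphi|^2-\lambda|U(\varphi,\psi_0)|^2
\end{equation}
for all $\varphi\in\dom A\cap L^2_+$ and $\psi_0\in\mathbb C^d$.

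By Lemma~\ref{le:gap}, $A$ is an isomorphism from $\dom A\cap L^2_+$ onto $L^2_-$, and $\dom A$ embeds compactly in $L^2$. Therefore
\[
(\dom A\cap L^2_+)\times\mathbb C^d\ni(\varphi,\psi_0)\longmapsto A\varphi-\lambda U(\varphi,\psi_0)\in L^2_-
\]
is Fredholm of index $d>0$. For a nonzero element of its kernel, \eqref{eq:key} reads
\[
0\geq\kappa|\psi_0|^2+\int_\Sigma\lambda^{-1}|A\varphi|^2-\int_\Sigma\lambda|\varphi|^2 .
\]
This contradicts~\eqref{eq:gap} if $\varphi\neq0$, and $\kappa>0$ if $\varphi=0$.
\end{proof}

\section{Construction of the weight via a fixed point}\label{sec:fixed}

We now prove Theorem~\ref{theo:weight}. In this section $\nu$ is the exterior unit normal to $\de\Omega$ and $H=\Div_{\de\Omega}\nu$. The plan is to prescribe the weighted mean curvature of $\de\Omega$ in terms of its distance from a weighted minimizer, with a large penalization parameter.

\medskip
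\noindent\textbf{The approximating weights.}
Let $\theta=1+(1+|x|^2)^{1-n/2}$, so that $\Delta\theta<0$. Fix a small $\eps>0$ and set $a=2-\eps$, $q=q_n-\eps$. To a nonnegative harmonic function $v\in C^1(\R^n\setminus\Omega)$, vanishing at infinity and with
\begin{equation}\label{eq:norm}
\int_{\de\Omega}v\,d\mu=1-2\eps,
\end{equation}
we associate
\[
\phi_2=\eps\theta+v,\qquad\phi_1=1-u+\phi_2,\qquad W=\phi_1^a\phi_2^k\geq\eps^q .
\]
By~\eqref{eq:asym} we have $\phi_1=1+\eps-\eps|x|^{2-n}+O(|x|^{1-n})$, with the corresponding estimate for the gradient. So Theorem~\ref{theo:free} applies to $W$. On $\de\Omega$ we have $\phi_1=\phi_2$, and the weighted mean curvature $H_W=H+\de_\nu\log W$ satisfies
\begin{equation}\label{eq:HW}
\phi_2H_W=q\,\de_\nu v+Hv+b,\qquad b=a|Du|+\eps(H\theta+q\,\de_\nu\theta).
\end{equation}
For small $\eps$, the function $b$ is positive and bounded independently of $\eps$.

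By~\eqref{eq:norm}, $\int_{\de\Omega}v\leq C(\Omega)$. The Poisson representation thus bounds $v$, in terms of $\Omega$ only, on every set at positive distance from $\Omega$. It also gives $|Dv|\leq C(\Omega)|x|^{1-n}$ outside a fixed ball. Hence there is a radius $R$, depending on $\eps$ but not on $v$, such that $\overline\Omega\subset B_R$ and
\[
\Div(Wx/|x|)>0\qquad\text{for }|x|\geq R .
\]

\noindent\textbf{Minimizing enclosures.}
Consider the minimizers of $P_W$ among the bounded sets of finite perimeter containing $\Omega$. We need four standard properties.

\begin{enumerate}
\item[(i)] Minimizers exist and lie in $B_R$. Indeed, the divergence theorem gives $P_W(E\cap B_R)<P_W(E)$ whenever $|E\setminus B_R|>0$, and then the direct method applies.

\item[(ii)] The union and the intersection of two minimizers are minimizers, because $P_W(E\cup E')+P_W(E\cap E')\leq P_W(E)+P_W(E')$.

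\item[(iii)] If $E$ is a minimizer and $x\notin E$, then
\begin{equation}\label{eq:density}
|B_r(x)\setminus E|\geq c\,r^n\qquad\text{for all }r>0,
\end{equation}
with $c>0$ depending only on $n$ and $\sup W/\inf W$. To see this, call $m(r)>0$ the left hand side. Comparison with $E\cup B_r(x)$ and the isoperimetric inequality give $m^{1-1/n}\leq Cm'$.

As a consequence, if minimizers with uniform $c$ converge in $L^1$, then the functions $d_E=\dist(\cdot,\R^n\setminus E)$ converge uniformly to the corresponding function of the limit set.

\item[(iv)] If $x\in\de\Omega$ and $H_W(x)<0$, then $x$ belongs to every minimizer $E$. Indeed, push $\de\Omega$ outwards near $x$ to obtain a smooth $\Omega'\supset\Omega$ containing $x$. Let $Y$ be the gradient of the signed distance from $\de\Omega'$, positive outside. If the perturbation has small support and small $C^2$ norm, then $\Div(WY)<0$ on $\Omega'\setminus\Omega$. Since
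\[
0\leq P_W(E\cup\Omega')-P_W(E)\leq\int_{\Omega'\setminus E}\Div(WY),
\]
we get $|\Omega'\setminus E|=0$.
\end{enumerate}

\noindent\textbf{The fixed point.}
Let $\mathcal K\subset C(\de\Omega)$ be the compact convex set of functions $\Psi:\de\Omega\to[0,R]$ which are $1$-Lipschitz for the Euclidean distance. Fix $j\in\mathbb N$. For $\Psi\in\mathcal K$ and $\tau\in\R$, we look for a harmonic function $v$, vanishing at infinity, such that
\begin{equation}\label{eq:robin}
-q\,\de_\nu v+(j\Psi-H-\tau)v=b\qquad\text{on }\de\Omega .
\end{equation}
Let $\tau_1(\Psi)$ be the lowest eigenvalue, relative to $L^2(\de\Omega)$, of the form
\[
q\int_{\R^n\setminus\Omega}|Dv|^2+\int_{\de\Omega}(j\Psi-H)v^2 .
\]
For $\tau<\tau_1(\Psi)$ problem~\eqref{eq:robin} is coercive and has a unique solution. This solution is $C^1$ up to the boundary by Schauder theory, and depends continuously on $(\Psi,\tau)$ in the uniform norm. It is nonnegative, as one sees by testing with its negative part. It is positive on $\de\Omega$, because at a zero we would have $q\,\de_\nu v=-b<0$.

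The same positivity argument, applied to $\de_\tau v$, shows that $\int v\,d\mu$ is strictly increasing in $\tau$. It tends to $0$ as $\tau\to-\infty$. It tends to $+\infty$ as $\tau\uparrow\tau_1$, since $(\tau_1-\tau)\int_{\de\Omega}ve=\int_{\de\Omega}be>0$ for a nonnegative first eigenfunction $e$. Hence exactly one $\tau=\tau(\Psi)<\tau_1(\Psi)$ gives~\eqref{eq:norm}. By strict monotonicity, $\tau(\Psi)$ and the associated weight $W$ depend continuously on $\Psi$.

\begin{lem}\label{le:fixed}
For every $j$ there is $\Psi\in\mathcal K$ such that $\tau(\Psi)\leq0$ and $d_E\leq\Psi$ on $\de\Omega$ for some minimizer $E$ of the associated $P_W$.
\end{lem}

\begin{proof}
Let $\mathcal F(\Psi)$ be the set of all $\Psi'\in\mathcal K$ such that
\[
d_{E^-}\leq\Psi'\leq d_{E^+}\qquad\text{on }\de\Omega
\]
for some minimizers $E^-,E^+$ for the weight associated with $\Psi$. This set is nonempty by (i) and convex by (ii). When the weights converge uniformly, minimizers subconverge in $L^1$ to minimizers. So $\mathcal F$ has closed graph, by (iii).

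The Kakutani--Fan theorem~\cite{Fan} asserts that a set-valued self-map of a compact convex subset of a Banach space, with closed graph and nonempty convex values, has a fixed point. Let $\Psi\in\mathcal F(\Psi)$, with corresponding minimizers $E^\pm$, and take $E=E^-$.

Suppose that $\tau=\tau(\Psi)>0$. If there were a point $x\in\de\Omega\setminus E^+$, then $\Psi(x)=0$. By~\eqref{eq:HW} and~\eqref{eq:robin}, at that point $\phi_2H_W=-\tau v<0$, contrary to (iv). Hence $\overline\Omega\subset E^+$, which contradicts Theorem~\ref{theo:free}.
\end{proof}

\noindent\textbf{Passage to the limit.}

\begin{proof}[Proof of Theorem~\ref{theo:weight}]
Denote by $\Psi_j,\tau_j,v_j,W_j,E_j$ the objects given by Lemma~\ref{le:fixed}. We claim that
\begin{equation}\label{eq:bounds}
\sup v_j+\int_{\R^n\setminus\Omega}|Dv_j|^2+j\int_{\de\Omega}d_{E_j}v_j\leq C,
\end{equation}
with $C$ independent of $j$ and $\eps$.

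Since $\tau_j\leq0$, equation~\eqref{eq:robin} gives $-\de_\nu v_j\leq C(v_j+1)$. Let $v_j$ attain its maximum $L$ at $x\in\de\Omega$. Harnack's inequality for $L-v_j$, in a small exterior tangent ball of radius $r$, gives
\[
\frac{2^{1-n}}r\big(L-v_j(x+r\nu)\big)\leq-\de_\nu v_j(x)\leq C(L+1).
\]
Here $v_j(x+r\nu)\leq C(\Omega,r)$, so fixing $r$ small enough we bound $L$. The second bound in~\eqref{eq:bounds} follows by testing~\eqref{eq:robin} with $v_j$. The third follows by integrating~\eqref{eq:robin}, since $-\int_{\de\Omega}\de_\nu v_j>0$ by~\eqref{eq:asym}, and $d_{E_j}\leq\Psi_j$. This proves the claim.

Keep $\eps$ fixed and let $j\to\infty$. Along a subsequence, $v_j\to v$ locally smoothly outside $\overline\Omega$ and weakly in $H^1(B_R\setminus\overline\Omega)$. The traces converge in $L^2(\de\Omega)$ and almost everywhere, so $v$ satisfies~\eqref{eq:norm}. The weights $W_j$ lie between two positive constants and converge in the same senses to the weight $W$ built from $v$. Since $P_{W_j}(E_j)\leq P_{W_j}(B_R)\leq C$, we may assume that $E_j\to E$ in $L^1$, where $E\supset\Omega$ has finite perimeter.

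By~\eqref{eq:bounds} we may also assume that $d_{E_j}(x)\to0$ for almost every $x\in\de\Omega\cap\{v>0\}$. The constant in~\eqref{eq:density} does not depend on $j$, so $\R^n\setminus E$ has positive lower density at every such $x$. The exterior trace of $\mathbf 1_{\R^n\setminus E}$ on $\de\Omega$ takes only the values $0$ and $1$. It therefore equals $1$ almost everywhere on $\{v>0\}$.

For small $\delta>0$, let $\mathsf d=\dist(\cdot,\Omega)$ and $Y=(1-\mathsf d/\delta)_+D\mathsf d$ on $\R^n\setminus\Omega$. Let $F\supset\overline\Omega$ be a smooth bounded open set. Since $|Y|\leq1$, the divergence theorem and minimality give
\[
-\int_{\R^n\setminus E_j}\Div(W_jY)\leq P_{W_j}(E_j)\leq\int_{\de F}W_j .
\]
On the left, $\Div(W_jY)$ converges weakly in $L^2$ and the characteristic functions converge strongly. Hence
\[
\int_{\de F}W\geq-\int_{\R^n\setminus E}\Div(WY)\geq\frac1\delta\int_{\{\mathsf d<\delta\}\setminus E}W-C\int_{\{0<\mathsf d<\delta\}}\big(W+|DW|\big).
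\]
As $\delta\to0$, the last integral tends to zero. The preceding term tends to the integral over $\de\Omega$ of the product of the traces of $W$ and $\mathbf 1_{\R^n\setminus E}$. Since $W\geq v^q$, we conclude that
\[
\int_{\de\Omega}v^{q}\leq\int_{\de\Omega\cap\{v>0\}}W\leq\int_{\de F}(1-u+v+\eps\theta)^{2-\eps}(v+\eps\theta)^k .
\]
Finally, let $\eps\to0$. The first two bounds in~\eqref{eq:bounds} are uniform in $\eps$. So, along a subsequence, the functions $v$ converge boundedly almost everywhere on $\de\Omega$ and locally uniformly outside $\overline\Omega$. The limit satisfies $\int v\,d\mu=1$ and~\eqref{eq:outer}.
\end{proof}

\section{Proof of the inequality and of the rigidity statement}\label{sec:rigid}

Let $v$ be given by Theorem~\ref{theo:weight}. Taking $F=B_r$ in~\eqref{eq:outer} and letting $r\to\infty$, we obtain from~\eqref{eq:asym}
\begin{equation}\label{eq:area}
\int_{\de\Omega}v^{q_n}\leq|S^{n-1}| .
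\end{equation}

\begin{lem}\label{le:strict}
If $\Omega$ is not a ball, inequality~\eqref{eq:area} is strict.
\end{lem}

\begin{proof}
Set $\alpha=v-u$ and $\beta=|x|^{n-2}v-1$. Both have zero mean on all large spheres centered at the origin, because $\int v\,d\mu=\Ca(\Omega)=1$. After a translation, we may assume that the expansion of $\beta$ in spherical harmonics has no term of degree one.

If $\alpha$ and $\beta$ both vanish near infinity, then $u=|x|^{2-n}$ by analytic continuation, and $\Omega$ is the unit ball. Otherwise there is an integer $s\geq2$ such that, in polar coordinates,
\[
\alpha=r^{-s}Y_1+O(r^{-s-1}),\qquad\beta=r^{-s}Y_2+O(r^{-s-1}).
\]
Here $Y_1$ and $Y_2$ are spherical harmonics, not both zero, of degrees $\ell=s-n+2$ and $s$. They are orthogonal, with eigenvalues $\ell s$ and $s(s+n-2)$. If $\ell<1$ then $Y_1=0$, and the terms containing $Y_1$ below are omitted.

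Let $\eta\in C^\infty(S^{n-1})$, and let $F$ be bounded by the radial graph $|x|=r\exp(r^{-s}\eta)$, with $r$ large. The right hand side of~\eqref{eq:outer} is
\[
\int_{S^{n-1}}(1+\alpha)^2(1+\beta)^k\sqrt{1+r^{-2s}|\nabla\eta|^2},
\]
where $\alpha,\beta$ are evaluated on the graph. Since their means on $\{|x|=r\}$ vanish exactly, this equals
\[
|S^{n-1}|+r^{-2s}\int_{S^{n-1}}\Big[\frac{|\nabla\eta|^2}2-s\eta\,(2Y_1+kY_2)+Y_1^2+\frac{k(k-1)}2Y_2^2\Big]+o(r^{-2s}).
\]
For $\eta=\frac2\ell Y_1+\frac k{s+n-2}Y_2$, the last integral is
\[
\Big(1-\frac{2s}\ell\Big)\int_{S^{n-1}}Y_1^2-\frac{k(s-1)}{2(s+n-2)}\int_{S^{n-1}}Y_2^2<0 .
\]
The claim follows from~\eqref{eq:outer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By H\"older's inequality,
\[
1=\int_{\de\Omega}v\,d\mu\leq\bigg(\frac1{|S^{n-1}|}\int_{\de\Omega}\Big|\frac{Du}{n-2}\Big|^{p_n}\bigg)^{\frac1{p_n}}\bigg(\frac1{|S^{n-1}|}\int_{\de\Omega}v^{q_n}\bigg)^{\frac1{q_n}}.
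\]
By~\eqref{eq:area} and Lemma~\ref{le:strict}, this proves~\eqref{eq:main} for $p=p_n$, with strict inequality unless $\Omega$ is a ball. The right hand side of~\eqref{eq:mean} is nondecreasing in $p$, so the same holds for all $p\geq p_n$. For the unit ball, $|Du|=n-2$ on the boundary and equality holds.
\end{proof}

\appendix
\section{Failure for exponents close to one}\label{app}

We prove Proposition~\ref{pro:fail}. The cubic term computed below is a periodic version of the one used by Wolff~\cite{Wol}.

\medskip
\noindent\textbf{A periodic conductor.}
Let $\xi_1,\xi_2,\xi_3\in\R^2$ be unit vectors with sum zero, and let $g(z)=-\sum_i\cos(\xi_i\cdot z)$. Write $[\,\cdot\,]$ for the mean over a period cell. Since $-\Delta g=g$, we have
\[
[|Dg|^2]=[g^2],\qquad[g|Dg|^2]=\tfrac12[g^3],\qquad\text{and moreover}\quad[g^3]=-\tfrac32 .
\]
Let $w$ be the harmonic function on $\{y>tg(z)\}\subset\R^3$ which vanishes on the boundary and has $w-y$ bounded. It is unique and periodic in $z$. After flattening the boundary, it depends smoothly on $t$. Its flux density $\omega=|Dw|\sqrt{1+t^2|Dg|^2}$ on the boundary has $[\omega]=1$.

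Expanding the boundary condition gives $w=y-te^{-y}g-t^2w_2+O(t^3)$, where $w_2$ is the bounded harmonic extension of $g^2$ to $\{y>0\}$. With $\Lambda=(-\Delta)^{1/2}$, it follows that
\[
\omega=1+tg+t^2\omega_2+O(t^3),\qquad\omega_2=\Lambda(g^2)-g^2+|Dg|^2 .
\]
Since $\Lambda g=g$, we have $[g\omega_2]=[g|Dg|^2]$. Let $J(p)=[\omega|Dw|^{p-1}]$, the integral of $|Dw|^p$ over the boundary per unit horizontal area. Then $J(1)=1$ and
\begin{align*}
J'(1)&=\big[\omega\log\omega-\tfrac12\omega\log(1+t^2|Dg|^2)\big]\\
&=\tfrac{t^2}2\big[g^2-|Dg|^2\big]+t^3\big[g\omega_2-\tfrac16g^3-\tfrac12g|Dg|^2\big]+O(t^4)=-\tfrac{t^3}8+O(t^4).
\end{align*}
Fix $t>0$ small. There is then $p_0>1$ such that $J(p)<1$ for $1<p<p_0$.

\medskip
\noindent\textbf{Transfer to the sphere.}
Fix such a $p$, any $n\geq3$, and a smooth function $0\leq\eta\leq1$ on $S^{n-1}$ supported in a small cap around $(0,\dots,0,1)$. For small $\delta>0$ set
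\[
\Omega_\delta=\big\{r\vartheta:\ \vartheta\in S^{n-1},\ 0\leq r<1+\delta t\,\eta(\vartheta)\,g(\vartheta_1/\delta,\vartheta_2/\delta)\big\}.
\]
Comparison with the balls of radii $1\pm3t\delta$ shows that $\Ca(\Omega_\delta)\to1$, and that the potential $u_\delta$ differs from $|x|^{2-n}$ by $O(\delta)$.

Dilate by $1/\delta$ around a point $\vartheta\in S^{n-1}$. The rescaled boundaries are uniformly smooth. Up to a translation in the argument of $g$, they approach the graph of $t\eta(\vartheta)\,g\circ L_\vartheta$ over $T_\vartheta S^{n-1}$, where $L_\vartheta$ is the projection onto the first two coordinates. By boundary Schauder estimates and uniqueness, the rescaled functions $(1-u_\delta)/((n-2)\delta)$ approach the solution of the corresponding periodic problem. The convergence is locally $C^1$ up to the boundary, and uniform in $\vartheta$ by compactness. Averaging over the periods gives
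\[
\lim_{\delta\to0}\int_{\de\Omega_\delta}\Big|\frac{Du_\delta}{n-2}\Big|^pd\sigma=\int_{S^{n-1}}J_\vartheta(p)\,d\vartheta,
\]
where $J_\vartheta$ is the analogue of $J$ for the graph at $\vartheta$.

The quantity $J_\vartheta(p)$ is bounded independently of $\eta$, and it equals $1$ where $\eta=0$. At the center of the cap, $L_\vartheta$ is an orthogonal projection of the tangent space onto $\R^2$. So, if the cap is small, continuity gives $J_\vartheta(p)\leq(1+J(p))/2<1$ where $\eta=1$. Choosing $\eta=1$ on a sufficiently large fraction of the cap makes the limit smaller than $|S^{n-1}|$. Hence~\eqref{eq:main} fails for $\Omega_\delta$ when $\delta$ is small.\qed

\begin{thebibliography}{BMM19}
\small
\bibitem[AFM20]{AFM} V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri, \emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature}, Invent. Math. 222 (2020).
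\bibitem[AM20]{AM} V.~Agostiniani and L.~Mazzieri, \emph{Monotonicity formulas in potential theory}, Calc. Var. Partial Differential Equations 59 (2020), arXiv:1606.02489.
\bibitem[BB12]{BB} C.~B\"ar and W.~Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. 17 (2012).
\bibitem[BMM19]{BMM} S.~Borghini, G.~Mascellani and L.~Mazzieri, \emph{Some sphere theorems in linear potential theory}, Trans. Amer. Math. Soc. 371 (2019), arXiv:1705.09940.
\bibitem[Bra11]{Bray} H.~L. Bray, \emph{On the positive mass, Penrose, and ZAS inequalities in general dimension}, arXiv:1101.2230.
\bibitem[BJ13]{BJ} H.~L. Bray and J.~L. Jauregui, \emph{A geometric theory of zero area singularities in general relativity}, Asian J. Math. 17 (2013), arXiv:0909.0522.
\bibitem[CGH00]{CGH} D.~Calderbank, P.~Gauduchon and M.~Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. 173 (2000).
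\bibitem[Fan52]{Fan} K.~Fan, \emph{Fixed-point and minimax theorems in locally convex topological linear spaces}, Proc. Nat. Acad. Sci. U.S.A. 38 (1952).
\bibitem[Her97]{Her} M.~Herzlich, \emph{A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds}, Comm. Math. Phys. 188 (1997).
\bibitem[Hij86]{Hij} O.~Hijazi, \emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys. 104 (1986).
\bibitem[HMZ01]{HMZ} O.~Hijazi, S.~Montiel and X.~Zhang, \emph{Dirac operator on embedded hypersurfaces}, Math. Res. Lett. 8 (2001).
\bibitem[Jau11]{Jau} J.~L. Jauregui, \emph{Penrose-type inequalities with a Euclidean background}, arXiv:1108.4042.
\bibitem[Mag12]{Mag} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.
\bibitem[MS73]{MS} J.~H. Michael and L.~M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).
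\bibitem[Rob10]{Rob} N.~Robbins, \emph{Zero area singularities in general relativity and inverse mean curvature flow}, Classical Quantum Gravity 27 (2010).
\bibitem[SY79]{SY} R.~Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979).
\bibitem[Sim83]{Sim} L.~Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
\bibitem[Wit81]{Wit} E.~Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981).
\bibitem[Wol95]{Wol} T.~H. Wolff, \emph{Counterexamples with harmonic gradients in $\R^3$}, in: Essays on Fourier analysis in honor of Elias M. Stein, Princeton University Press, 1995.
\end{thebibliography}

\end{document}
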